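\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\WW}{\mathbb W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tch}{\widetilde{\operatorname{ch}}\,}
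\newcommand{\str}{\operatorname{str}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Modular invariance of twisted supercharacters\\ of affine Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We study supercharacters of integrable modules over the affine Lie superalgebra attached to a basic Lie superalgebra $\fg$ and an automorphism $\sigma$, taken with the insertion of a second automorphism $\varphi$ commuting with $\sigma$. We modify them by a canonical Poincar\'e series, and prove that the spans of the modified supercharacters are finite-dimensional and are permuted by $SL_2(\ZZ)$ in the same way as the pairs $(\sigma,\varphi)$. The modules need not be tame, and $\fg$ may have zero Killing form. If the dual Coxeter number is positive, the transformation matrices are those of a Duflo--Serganova reduction $\fg^!$ of $\fg$. This extends a theorem of Kac and Wakimoto to all twisted affine Lie superalgebras and all twining supercharacters. The modifications turn out to be Gaussian averages of actual supercharacters.

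\setcounter{section}{-1}
\section{Introduction}

Let $\fg$ be a simple finite-dimensional basic Lie superalgebra with invariant form $(.|.)$ and dual Coxeter number $h^\vee$. If $\fg$ is a Lie algebra, the normalized characters of the integrable modules of level $k$ over its affinization span a representation of $SL_2(\ZZ)$ \cite{KP}. If $\fg$ has isotropic roots, integrability is required only for a part of $\fg_{\bar0}$. The supercharacters then involve mock theta functions and are not modular in general.

Kac and Wakimoto restored modularity by adding non-holomorphic corrections in the manner of Zwegers \cite{Z}, first in small rank \cite{KW1,KW2} and then in general \cite{KW3}. Their main result is \cite[Theorem 5.3 and Section 6]{KW3}. Choose suitably one or two maximal isotropic sets of simple roots, and consider the integrable modules whose highest weights are orthogonal to such a set $T$. Then their modified normalized supercharacters span an $SL_2(\ZZ)$-invariant space. If $h^\vee\ne0$, the transformation matrices are those of the subalgebra $\fg^!$ orthogonal to $T$. The proof is case by case and rests on the character formula of \cite{GK}. It treats the untwisted affinization, excludes $psl(n|n)$, and for $osp(2n+2|2n)$ and $D(2,1;a)$ assumes a conjectural character formula.

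Recall that for rational vertex algebras the complete form of modular invariance involves a pair of commuting automorphisms \cite{DLM}. Accordingly, let $\sigma,\varphi$ be commuting automorphisms of $\fg$ of finite order, preserving the form. Let $L$ be a $\varphi$-stable module over the $\sigma$-twisted affinization, with derivation $\partial$ and central element $K$. Its \emph{twisted supercharacter} is
\begin{equation}\label{ch}
\ch L(\tau,z,t)=\str_L\varphi\, e^{2\pi i(-\tau\partial+z+tK)}.
\end{equation}
For $\varphi=1$ these are the supercharacters over all twisted affine Lie superalgebras. Taking for $\varphi$ the parity automorphism gives ordinary characters. A matrix $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in SL_2(\ZZ)$ acts by
\begin{equation}\label{action}
g(\tau,z,t)=\Big(\frac{A\tau+B}{C\tau+D},\frac z{C\tau+D},t-\frac{C(z|z)}{2(C\tau+D)}\Big),\qquad
(\sigma,\varphi)g=(\sigma^A\varphi^{-C},\sigma^{-B}\varphi^D),
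\end{equation}
and we put $f|_\ell g=(C\tau+D)^{-\ell}f\circ g$.

Our approach is suggested by the case $\fg=sl(2|1)$, where the supercharacters are built from
\[
\Phi^{[m;s]}(\tau,z_1,z_2)=\sum_{n\in\ZZ}\frac{e^{2\pi i mn(z_1+z_2)+2\pi isz_1}q^{mn^2+sn}}{1-e^{2\pi iz_1}q^n},\qquad q=e^{2\pi i\tau}.
\]
Summation by parts rewrites the modification used in \cite{Z,KW3} as
\[
\widetilde\Phi^{[m]}=\sum_{s\in\ZZ}\Phi^{[m;s]}\int_{s-1}^s\sqrt{y/m}\;e^{-\pi y(u-u_0)^2/m}\,du,\qquad y=\Im\tau,\quad u_0=m\Im(z_1-z_2)/y.
\]
Thus the modification is an average of unmodified functions with the same poles and residues.

We define a modified supercharacter $\tch L$ for every $\fg$, every pair $(\sigma,\varphi)$ and every irreducible integrable highest weight module $L$ of level $k>-h^\vee$. Let $\widetilde C(\sigma,\varphi)$ be the span of these functions at level $k$. The main result, Theorem \ref{main}, says that this space is finite-dimensional and that
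\begin{equation}\label{intro}
\widetilde C(\sigma,\varphi)\big|_0\,g=\widetilde C\big((\sigma,\varphi)g\big)\quad\text{for all }g\in SL_2(\ZZ).
\end{equation}
For $\fg=psl(n|n)$ the space is the sum of a part of weight $0$ and a part of weight $1$, and (\ref{intro}) holds for each part in its weight. If $h^\vee>0$, a restriction map identifies $\widetilde C(\sigma,\varphi)$ with the span of the \emph{unmodified} twisted supercharacters of a smaller superalgebra $\fg^!$, compatibly with $SL_2(\ZZ)$ (Theorem \ref{reduction}). For $\fg\neq psl(n|n)$, the space has a basis in which each element is a Gaussian average of supercharacters of irreducible integrable modules (Theorem \ref{average}). No conjectural character formula is used.

Our Poincar\'e series is a higher rank form of the one found by Eguchi and Sugawara \cite{ES} for the completed Appell--Lerch sum. Gaussian smoothing is the mechanism of the generalized error functions of \cite{ABMP,N}, with which Chattopadhyaya and Manschot \cite{CM} completed Appell functions of arbitrary lattices. So the existence of a completion for a single mock theta function is known. The issue here is to show that the actual modules supply a complete modular family for every pair $(\sigma,\varphi)$. For this we prove a character formula, Theorem \ref{KWformula}. When $\varphi=1$ it is a case of the Kac--Wakimoto formula, which Gorelik and Kac \cite{GK} proved by another method for $h^\vee\neq0$, for $A(n,n)^{(1)}$ and for vacuum modules. Twining characters of Kac--Moody algebras were studied in \cite{FSS}. The Duflo--Serganova functor \cite{DS} was applied to untwisted affine superalgebras by Gorelik and Serganova \cite{GS}.

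Two limitations should be stated. Our functions agree with those of \cite{KW3} for $sl(2|1)$, but we do not claim this in general, since the latter are defined using a choice of basis of the coroot lattice. Also, a module whose numerator has no poles of maximal codimension has modification zero.

Section 1 sets up twisted supercharacters, and Section 2 proves the character formula. The modification is constructed in Section 3, and the main theorems are proved in Section 4. In Section 5 we make them explicit, in particular for $h^\vee=0$.

\section{Twisted supercharacters}

We allow $\fg$ to be a Lie algebra. We scale the form so that it is rational on the roots. In particular the parameter of $D(2,1;a)$ is rational, which is necessary for integrability at non-zero level \cite[Corollary 6.4]{KW3}. Write $\fg_{\bar0}=\fg_+\oplus\fg_-$, where the form is positive (resp.\ negative) definite on the real part of a Cartan subalgebra of $\fg_+$ (resp.\ $\fg_-$). We assume that $\fg_+$ is non-zero and semisimple. One sign of the form gives $\fg_+=\fg_{\bar0}^\#$ in the notation of \cite{KW3}, and $h^\vee\ge0$. The other sign, when allowed, gives the subprincipal modules. Here $\str(\ad u\ad v)=2h^\vee(u|v)$. Fix a rational $k\geq 0$ such that
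\[
\ka:=k+h^\vee>0 .
\]

Let $\hat\fg=\bigoplus_{r\in\QQ}\ker(\sigma-e^{2\pi ir})\zeta^r\oplus\CC K\oplus\CC\partial$, where $\partial=\zeta\frac d{d\zeta}$, be the twisted affinization. The automorphism $\varphi$ acts on it. Fix a Cartan subalgebra $\ft=\ft_+\oplus\ft_-$ of $\fg_{\bar0}^{\sigma,\varphi}$ and put $d=\dim\ft_-$. The centralizer $\fh$ of $\ft$ in $\fg_{\bar0}^\sigma$ is a Cartan subalgebra \cite[Lemma 8.1]{K}. We identify $\hat\ft=\ft+\CC K+\CC\partial$ and $\hat\fh$ with their duals, so that $K=\delta$ and $\partial=\Lambda_0$. We write $|\nu|^2=(\nu|\nu)$, and $\bar\nu$ for the finite part of $\nu$. Let
\[
X=\{x=-\tau\Lambda_0+z+t\delta\mid z\in\ft,\ y=\Im\tau>0\},\qquad a(x)=-\Im z/y,\qquad e^\nu(x)=e^{2\pi i(\nu|x)}.
\]
For $a\in\fh_\RR$ put $\hat a=\Lambda_0+a-\frac12|a|^2\delta$, so that $(\hat a|\hat a')=-\frac12|a-a'|^2$. The sign of the eigenvalues of $\ad\hat a$ gives a decomposition $\hat\fg=\fn_a^-\oplus\fl_a\oplus\fn_a^+$.

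A \emph{root} of the pair is an affine function $\al(x)=(\bar\al|z)-r\tau+s$, with $r,s\in\QQ$, such that $\fg$ has a non-zero vector of $\ft$-weight $\bar\al$ on which $\sigma=e^{2\pi ir}$ and $\varphi=e^{2\pi is}$. Its linear part is $\hat\al=\bar\al+r\delta$, and $e^\al=e^{2\pi i\al(x)}$. Roots are counted with multiplicity, and $\pm$ in a sum or product over roots means $+$ for even and $-$ for odd ones. A root is \emph{real} if $\bar\al\ne0$, and \emph{isotropic} if it is real and $|\bar\al|^2=0$. For an even root, $\bar\al$ lies in $\ft_+$ or $\ft_-$. Let $2o$ be the odd multiplicity of the zero root. The usual roots of $\hat\fg$ will be called $\hat\fh$-roots.

A root \emph{vanishes at} $a\in\ft_\RR$ if $(\hat\al|\hat a)=0$. For a real root this condition defines a \emph{wall}, and $a$ is \emph{generic} if it lies on no wall. The even walls cut $\ft_\RR$ into \emph{even chambers}. If $b\in\ft_{-,\RR}$ is on no wall of $\fg_-$, let $U_b\subset\ft_\RR$ be the component containing $b$ of the complement of these walls.

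Let $\WW$ be the group generated by the reflections $r_\al(x)=x-2\al(x)\hat\al/|\hat\al|^2$ in the real roots of $\fg_+$. It permutes the roots. Through $a(x)$ it acts on $\ft_\RR$, transitively on the even chambers in $U_b$ and cocompactly on $b+\ft_{+,\RR}$. Let $\cH$ be the Heisenberg group generated by the maps
\[
x\mapsto x+u,\qquad t_u(x)=x+(x|\delta)u-\big((x|u)+\tfrac12|u|^2(x|\delta)\big)\delta,\qquad x\mapsto x+c\delta,
\]
where $u\in\ft_{+,\QQ}$ and $c\in\RR$. It is normalized by $SL_2(\ZZ)$, and each $r_\al$ is $\cH$-conjugate to $r_{\bar\al}$. The roots of $(\sigma,\varphi)g$ are the functions $(C\tau+D)\,\al\circ g$. Hence the group of the pair $(\sigma,\varphi)g$ is $g^{-1}\WW g$.

A function has \emph{degree} $l$ if it depends on $t$ through the factor $e^{2\pi ilt}$. We then put $\|f\|=|f|\exp(-\pi l|\Im x|^2/y)$. This norm is compatible with the actions of $\cH$, $\WW$ and $SL_2(\ZZ)$, and $\|e^\nu\|=e^{2\pi y(\nu|\hat a)}$ for real $\nu$ and $a=a(x)$.

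\begin{lemma}\label{levi}
Let $a\in\ft_\RR$ lie on no even wall. Then $\fl_a$ is the sum of $\hat\fh$ and $2p$ odd root lines, with pairwise orthogonal isotropic $\hat\fh$-roots $\pm\beta_1,\dots,\pm\beta_p$. The $\beta_i$ are linearly independent, except that for $\fg=psl(n|n)$ one may have $p=n$ and the single relation $\beta_1+\dots+\beta_n=0$.
\end{lemma}
\begin{proof}
The even part of $\fl_a$ centralizes $\ft$, so it is $\hat\fh$. Hence odd root vectors commute unless their roots are opposite. The Jacobi identity then shows that the roots are isotropic and orthogonal. We now use the classification of automorphisms \cite{S} and the lists of roots \cite{L,GK}. There are no odd vectors of weight $0$. For exceptional $\fg$ one has $p\le1$. For classical $\fg$ the isotropic roots have multiplicity one and finite parts $\pm\epsilon_i\pm\delta_j$ (for $psl(2|2)$, coinciding roots are counted separately). Orthogonal ones that are not opposite involve different $i$ and different $j$. They can therefore be dependent only if $\fg=psl(n|n)$ and all indices occur.
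\end{proof}

Let $\la\in\hat\ft$ be orthogonal to the roots vanishing at $a$. Then $(\la|\,.\,)$ is a $\varphi$-invariant character of $\fl_a$. Let $M_a(\la)$ be the module induced from this character of $\fl_a+\fn_a^+$, and $L_a(\la)$ its irreducible quotient. We let $\varphi$ act on them, fixing the even top vector.

Up to parity, every irreducible highest weight module isomorphic to its $\varphi$-twist is some $L_a(\la)$ with $a$ generic. Indeed, consider the $a\in\fh_\RR$ for which $\hat a$ is bounded above with finite-dimensional eigenspaces. The interior of this set is non-empty, convex and $\varphi$-stable, so it contains a generic $a\in\ft_\RR$. The $\beta_i$ are then central in $\fl_a$ and orthogonal to $\hat\ft$. By $\varphi$-invariance they act by zero on the top eigenspace. So does the odd part of $\fl_a$, and this eigenspace is one-dimensional.

Let $\psi_1(u)=\frac12-\{u\}$ for $u\notin\ZZ$, $\psi_1(u)=0$ for $u\in\ZZ$, and $\psi_2(u)=\{u\}^2-\{u\}+\frac16$. For $a\in\fh_\RR$ define the \emph{Weyl vector}
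\[
\rho_a=h^\vee\hat a+\sum\pm\Big(\tfrac12\psi_1(n_\ga)(\ga-n_\ga\delta)-\tfrac14\psi_2(n_\ga)\delta\Big),\qquad n_\ga=(\ga|\hat a),
\]
where $\ga$ runs over the $\hat\fh$-weights of the loop algebra modulo $\ZZ\delta$. It lies in $\hat\ft$ if $a\in\ft_\RR$. Differentiation shows that it only changes across walls, and
\begin{equation}\label{rho}
\rho_a-\rho_{a'}=\tfrac14\sum_{\hat\fh\text{-roots}}\pm\big(\sgn(\ga|\hat a)-\sgn(\ga|\hat a')\big)\ga .
\end{equation}
Moreover $\rho_a$ is orthogonal to every root $\al$ vanishing at $a$. Indeed, $\hat\al$ is a commutator in $\fl_a$, so it has zero supertrace on each eigenspace of $\ad\hat a$.

For generic $a$, the Casimir operator of $\hat\fg$ acts on $M_a(\la)$ by $|\la+\rho_a|^2-|\rho_a|^2$. This is the twisted Sugawara formula \cite{KW4} for the automorphism $\sigma e^{2\pi i\ad a}$, where $a$ may be taken rational. At level $k$ we \emph{normalize} the supercharacter (\ref{ch}) by adding a multiple of $\delta$ to $\la$ so that $|\la+\rho_a|^2=0$. For $\sigma=\varphi=1$ this is the normalization of \cite{KW3}.

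The \emph{denominator} is
\[
R=e^{\rho_a}\prod_{(\hat\al|\hat a)<0}(1-e^\al)^{\pm1},
\]
where $a$ is generic and the roots are taken modulo $\ZZ$. By (\ref{rho}), a change of $a$ multiplies $R$ by a root of unity. We fix one choice. Let $\Delta$ be the Laplacian, $\Delta e^\nu=|\nu|^2e^\nu$. A function killed by $\Delta$ is called \emph{harmonic}.

\begin{lemma}\label{den}
\begin{enumerate}
\item[(a)] The normalized numerator $R\ch L_a(\la)$ is harmonic.
\item[(b)] The function $R|_{\frac12\dim\ft-o}\,g$ is a constant multiple of the denominator of $(\sigma,\varphi)g$. Also $wR=\ve(w)R$ for a character $\ve:\WW\to\{\pm1\}$.
\item[(c)] Along a non-isotropic root hyperplane $\al=0$ the order of $R$ is $0$ or $1$. In the second case, if $|\bar\al|^2>0$, the hyperplane is the mirror of a reflection in $\WW$ on which $\ve=-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Up to a constant, $R\ch M_a(\mu)=e^{\mu+\rho_a}$. Composition factors that are not $\varphi$-stable do not contribute to (\ref{ch}). So the usual triangular argument writes $\ch L_a(\la)$ as a sum of the $\ch M_a(\mu)$ with the same Casimir eigenvalue.

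(b) The function $\Xi(\tau,u)=|\vartheta_{11}(\tau,u)/\eta(\tau)|e^{-\pi(\Im u)^2/y}$ is invariant under $SL_2(\ZZ)\ltimes\ZZ^2$. The triple product formula gives
\begin{equation}\label{norm}
\|R\|^2=c\,|\eta|^{2\dim\ft-4o}\prod\Xi(\tau,\al(x))^{\pm1},\qquad c>0,
\end{equation}
where the product is over the non-zero classes of roots modulo $\ZZ\tau+\ZZ$. Both claims follow, since meromorphic functions of equal modulus are proportional.

(c) The argument of (a), applied to the trivial module, shows that $R$ is an eigenfunction of $\Delta$. If its order is $m$, the most singular term of $\Delta R$ gives $m(m-1)|\bar\al|^2=0$. Zeros of $R$ come only from even roots, and $\ve(r_\al)=(-1)^m$.
\end{proof}

In particular every non-isotropic odd real root is proportional to an even one. Since the elements $r_\al r_{\al+1}$ and $r_\al r_{\al+\tau}$ lie in $\cH$, we can fix a lattice $\Lambda\subset\ft_{+,\QQ}$ of full rank with the following properties. All $\bar\al$ are integral on $\Lambda$. For $u\in\Lambda$, the maps $x\mapsto x+u$ and $t_u$ act on functions of degree $\ka$ as elements of $\ker\ve$.

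By a \emph{series} we mean a sum $Z=\sum c_\mu e^\mu$ whose exponents have the same level and lie in a coset of a lattice in $\hat\ft_\QQ$. It is \emph{convergent at $a$} if it converges absolutely whenever $a(x)=a$, and if for each $c$ only finitely many exponents satisfy $\Re(\mu|\hat a)\ge c$. The set of such $a$ is convex. For real exponents, let $\ord_aZ$ be the minimum of $-(\mu|\hat a)$, and let the \emph{leading term} $Z_a$ be the sum of the terms attaining it.

Near any $a\in\ft_\RR$, the denominator is the product of a convergent series with leading term $1$ and the function
\[
R_a=e^{\rho_a}E_a/Q_a .
\]
Here $Q_a=\prod(e^{\ga/2}-e^{-\ga/2})$ runs over the isotropic roots vanishing at $a$, modulo sign and $\ZZ$. The factor $E_a$ is a constant times the similar product, with exponents $\pm1$, over the non-isotropic real roots. By Lemma \ref{den}(c), $E_a$ is an exponential polynomial. For $N=RZ$ we put $N_a=R_aZ_a$ and $\ord_aN=\ord_aZ-(\rho_a|\hat a)$. This order is continuous in $a$.

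A module is \emph{integrable} if the real root vectors of $\hat\fg_+$ act locally nilpotently.

\begin{lemma}\label{conv}
If $a$ is generic and $L=L_a(\la)$ is integrable, then $\ch L$ is $\WW$-invariant and convergent on $U_{a_-}$.
\end{lemma}
\begin{proof}
Let $\al$ be a real root of $\fg_+$. There are vectors $e,f\in\hat\fg_+$ with roots $\pm\al$ spanning a copy of $sl_2$ with $\hat\al$. They lie in a finite-dimensional semisimple subalgebra generated by real root vectors, so $L$ is locally finite over this $sl_2$. If $\al(x)=0$, then $\varphi e^{2\pi ix}$ commutes with $e$ and $f$. Hence $\exp(e)\exp(-f)\exp(e)$ conjugates $\varphi e^{2\pi ix}$ to $\varphi e^{2\pi ir_\al x}$ for every $x$. This proves the invariance of $\ch L$, and also of the weight multiplicities. The ordinary character of $M_a(\la)$ is convergent on the even chamber of $a$. So that of $L$ is convergent on all $\WW$-translates of this chamber, and by convexity on $U_{a_-}$.
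\end{proof}

Call $\la\in\hat\ft$ \emph{integral} if $(\la|\al^\vee)\in\ZZ$ for all real $\hat\fh$-roots $\al$ of $\hat\fg_+$. For a simple ideal $\fs\subset\fg_+$ with long root $\theta$, put $k_\fs=2k/|\theta|^2$. Consider the condition
\begin{equation}\label{level}
k_\fs\in m\ZZ\quad\text{for each ideal }\fs\cong sl(m)\text{ of }\fg_+\text{ orthogonal to }\ft .
\end{equation}
It is the same for all pairs in one $SL_2(\ZZ)$-orbit, and it is empty for $\varphi=1$.

\begin{lemma}\label{integral}
Condition (\ref{level}) is necessary for the existence of an integral weight of level $k$. If it holds, all exponents of a $\WW$-invariant series of level $k$ are integral.
\end{lemma}
\begin{proof}
Let $\al$ be a simple $\hat\fh$-root of $\hat\fg_+$ for a generic $a$. Let $J$ be its $\varphi$-orbit and $\al_0$ its projection to $\hat\ft$.

If $J$ is of finite type, it is of type $A_1^j$ or $A_2^j$. In the first case the roots with linear part $\al_0$ give mirrors $(\al_0|x)\in s+\frac1j\ZZ$, and $|\al_0|^2=|\al|^2/j$. In the second case the roots with linear parts $\al_0$ and $2\al_0$ give mirrors $(\al_0|x)\in s+\frac1{4j}\ZZ$, and $|\al_0|^2=|\al|^2/4j$. In both cases $\WW$ contains the translation by $2\al_0/|\al|^2$. Invariance under it means that $(\mu|\al^\vee)\in\ZZ$ for all exponents $\mu$.

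Otherwise $J$ is a union of components of the Dynkin diagram. This happens exactly when $\bar\al_0=0$. These components are vertex-transitive, hence of type $A^{(1)}_{m-1}$, and they come from ideals as in (\ref{level}). Then $(\mu|\al^\vee)=k_\fs/m$ for every $\mu\in\hat\ft$ of level $k$.
\end{proof}

From now on we assume (\ref{level}). If it fails, there are no integrable modules for any pair in the orbit.

\begin{lemma}\label{crit}
Let $a$ be generic and let $\al$ be a simple $\hat\fh$-root of $\hat\fg_+$ for $a$. If $m=(\la|\al^\vee)\in\ZZ$ and $(\la+\rho_a|\al)>0$, then $m\geq0$ and $f_\al^{m+1}$ kills the top vector $v$ of $L_a(\la)$.
\end{lemma}
\begin{proof}
Define $a^*\in\fh_\RR$ by $\hat a^*=r_\al\hat a$, so that $\rho_{a^*}=r_\al\rho_a$. Let $S$ be the multiset of odd $\hat\fh$-roots that are positive at $a$ and negative at $a^*$. The only even roots changing sign are $\pm\al$. Pairing (\ref{rho}) with $\hat a^*$ gives
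\[
(\rho_a|\al^\vee)(\al|\hat a^*)\ge(\al|\hat a^*)-\sum_{\ga\in S}(\ga|\hat a^*).
\]
Suppose that $j\al$ is the weight of a PBW monomial in $U(\fn_a^+)$ not involving $e_\al$. Then $j(\al|\hat a^*)\ge\sum_S(\ga|\hat a^*)$. Since $(\al|\hat a^*)<0$, we get $j\le1-(\rho_a|\al^\vee)<m+1$.

The case $j=0$ shows that $m\ge0$. Also, the component of weight $(m+1)\al$ of $U(\fn_a^+)$ lies in $U(\fn_a^+)e_\al$. It therefore kills $f_\al^{m+1}v$, which must vanish by irreducibility.
\end{proof}

\section{Mock theta functions and a character formula}

We begin with a theorem of Liouville type. Let $V$ be a real space with a non-degenerate symmetric form, and $V_+$ a maximal positive definite subspace. For an exponential polynomial $P\ne0$ with exponents $\nu\in V$, put $\deg_vP=\max(\nu|v)$, and extend $\deg_v$ to quotients.

\begin{lemma}\label{liouville}
Let $f=P/Q\ne0$, where $Q$ is a product of binomials $1-c'e^\ga$ with isotropic $\ga\ne0$. If $\Delta f=cf$ and $\deg_vf\le0$ for all $v\in V_+$, then $c\le0$.
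\end{lemma}
\begin{proof}
If $f$ has no poles, it is an exponential polynomial. Its exponents $\nu$ are then orthogonal to $V_+$, and $c=|\nu|^2\le0$.

Otherwise we may assume, after a translation, that $f$ has a pole of order $p\geq1$ along $\ga^\perp$, where $\ga$ is isotropic. Choose an isotropic $\ga'$ with $(\ga|\ga')=1$, and write $z=u\ga'+u'\ga+z'$ with $z'\in V'=\{\ga,\ga'\}^\perp$. Expand $f=\sum_{i\ge-p}f_i(u',z')u^i$. Up to a constant factor, $\Delta-\Delta_{V'}$ is $\partial_u\partial_{u'}$. So the two lowest terms of $\Delta f=cf$ give
\[
\partial_{u'}f_{-p}=0,\qquad(\Delta_{V'}-c)f_{-p}=\mathrm{const}\cdot(p-1)\partial_{u'}f_{1-p}.
\]
If $p>1$, then $f_{1-p}$ is affine in $u'$. Being a quotient of exponential polynomials, it is independent of $u'$. Hence $\Delta_{V'}f_{-p}=cf_{-p}$ in all cases.

Now $f_{-p}=P'/Q'$, where $P'$ is a constant times the restriction to $\ga^\perp$ of a derivative of $P$, and $Q'$ is the restriction of the product of the binomials not vanishing on $\ga^\perp$. Thus $\deg_vf_{-p}\le\deg_vf\le0$ for $v\in V_+\cap\ga^\perp$. This subspace maps onto a maximal positive subspace of $V'\cong\ga^\perp/\RR\ga$. Taking top components in $P'=f_{-p}Q'$ for the grading $(\,.\,|\ga)$, we write $f_{-p}$ with a denominator involving only binomials orthogonal to $\ga$. These are isotropic or constant on $V'$. We conclude by induction on $\dim V$.
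\end{proof}

\begin{lemma}\label{vanish}
Let $Z\ne0$ be a $\WW$-invariant series of level $k$ with real exponents, convergent on $U_b$. If $RZ$ is harmonic, then $\ord_a(RZ)\le0$ for some $a$ with $a_-=b$.
\end{lemma}
\begin{proof}
The order is continuous and $\WW$-invariant. So it attains its minimum $h$ on $b+\ft_{+,\RR}$, say at $a$. Put $f=R_aZ_ae^{-\ka\hat a}$. The exponents $\nu$ in an expansion of $f$ have level $0$, and satisfy $(\nu|\hat a)=-h$ and $|\ka\hat a+\nu|^2=0$. They are therefore determined by their finite parts, and $|\bar\nu|^2=2\ka h$. Thus $f$ may be viewed as a function on $\ft$, of the form considered in Lemma \ref{liouville}, with $\Delta f=2\ka hf$. For $v\in\ft_{+,\RR}$ and small $\epsilon>0$,
\[
\ord_{a+\epsilon v}(RZ)=h-\epsilon\deg_vf+\tfrac\ka2\epsilon^2|v|^2 .
\]
By minimality $\deg_vf\le0$. Lemma \ref{liouville} gives $h\le0$.
\end{proof}

Call $a\in\ft_\RR$ \emph{special} if the isotropic roots vanishing at $a$ are orthogonal to all roots vanishing at $a$, and their finite parts span a space $T$ of dimension $d$. Then $T$ is maximal isotropic, and $a_-$ lies on no wall of $\fg_-$. Let
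\[
\cZ_a=\Big\{\sum u_\ga\hat\ga\ \Big|\ |u_\ga|<\tfrac12\Big\},
\]
where $\ga$ runs over the factors of $Q_a$. A \emph{mock theta function with centre $b$} is a sum $N=\sum_af_a$ over finitely many $\WW$-orbits of special points with $a_-=b$, subject to two conditions:
\begin{itemize}
\item $f_{wa}=\ve(w)\,wf_a$ for $w\in\WW$;
\item $Q_af_a$ is a finite linear combination of the $e^\nu$ with $\nu\in(\ka\hat a+\cZ_a)\cap\hat\ft_\QQ$.
\end{itemize}

\begin{lemma}\label{mock}
Such a sum converges to a harmonic meromorphic function on $X$, and $N/R$ is a $\WW$-invariant series convergent on $U_b$. If $f_a\ne0$, it is the leading term of $N$ at $a$. If $a'_-=b$, then $\ord_{a'}N\ge\frac\ka2\min_a|a-a'|^2$.
\end{lemma}
\begin{proof}
For $|u|\leq\frac12$, the quotient $|e^{u\ga}|/|e^{\ga/2}-e^{-\ga/2}|$ is bounded away from the poles. Hence
\begin{equation}\label{bound}
\|f_a\|(x)\le c\,e^{-\pi\ka y|a-a(x)|^2},
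\end{equation}
and the sum converges. In the same way, the exponents $\nu$ of the expansion of $f_a$ at a generic $a'$ are isotropic and satisfy $-(\nu|\hat a')\ge\frac\ka2|a-a'|^2$. The same inequality holds at every point in the closure of the chamber of $a'$. This gives harmonicity, convergence of the expansion at generic points, and the claims on orders and leading terms.

The poles of $N$ are bounded by those of $R$. By Lemma \ref{den}(c) and semi-invariance, $N$ vanishes at the zeros of $R$ over $U_b$. So $N/R$ is holomorphic and periodic there, and its Fourier series agrees with the expansions at generic points. By convexity it is convergent on $U_b$.
\end{proof}

A pair $(a,\la)$ is called \emph{tame with centre $a_-$} if $a$ is special, $E_a$ is constant, $\la$ is integral of level $k$, and
\begin{equation}\label{tame}
\la+\rho_a\in\ka\hat a+\cZ_a .
\end{equation}
Then $\la$ is orthogonal to the roots vanishing at $a$, so $L_a(\la)$ is defined. Also $\la$ is rational. Indeed, its $\ft_+$-part is rational, and the rest is determined by the conditions that $\la+\rho_a$ be isotropic and orthogonal to $\cZ_a$.

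\begin{theorem}\label{KWformula}
\begin{enumerate}
\item[(a)] If $(a,\la)$ is tame, then $L=L_a(\la)$ is integrable, and
\begin{equation}\label{formula}
R\ch L=E_a\sum_{w\in\WW/\WW_a}\ve(w)\,w\,\frac{e^{\la+\rho_a}}{Q_a},
\end{equation}
where $\WW_a$ is the stabilizer of $a$.
\item[(b)] Every mock theta function with centre $b$ is a finite linear combination of the numerators (\ref{formula}) of tame pairs with centre $b$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $a'$ be generic and close to $a$. Then $L=L_{a'}(\la)$. Since $E_a$ is constant, (\ref{rho}) and (\ref{tame}) give
\begin{equation}\label{vertex}
\la+\rho_{a'}=\ka\hat a-\sum u_\ga\hat\ga,\qquad0<u_\ga<1,
\end{equation}
where the factors $\ga$ of $Q_a$ are chosen positive at $a'$.

We first prove integrability. The even real roots vanishing at $a$ have finite parts in $\ft_+\cap T^\perp$. For a general real $v$ in this space and small $\epsilon>0$, the point $a+\epsilon v$ therefore defines a positive system of $\hat\fg_+$. Let $\al$ be one of its simple $\hat\fh$-roots. If $(\al|\hat a)=0$, then $f_\al\in\fl_a$ kills the top vector. If $(\al|\hat a)>0$, take for $a'$ a generic point very close to $a+\epsilon v-\epsilon^2\bar\al_0$, where $\bar\al_0$ is the projection of $\al$ to $\ft$. Then $(\hat\ga|\al)\le0$ for all $\ga$ in (\ref{vertex}). So $(\la+\rho_{a'}|\al)\ge\ka(\hat a|\al)>0$, and Lemma \ref{crit} applies. Hence $L$ is integrable.

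Next we bound the order. Let $a''$ be generic, with $a''_-=a_-$, in an even chamber whose closure contains $a$. Take $a'$ on the segment from $a$ to $a''$. Let $S$ be the multiset of odd roots of $\fn^-_{a'}$ that are positive at $a''$. Every weight $\mu$ of $M_{a'}(\la)$ satisfies $(\mu|\hat a'')\le(\la+\sum_S\hat\ga\,|\,\hat a'')$. By (\ref{rho}), $\rho_{a''}=\rho_{a'}-\sum_S\hat\ga$. Using (\ref{vertex}) we obtain
\[
\ord_{a''}(R\ch L)\ge-(\la+\rho_{a'}|\hat a'')\ge\tfrac\ka2|a-a''|^2 .
\]
By continuity and $\WW$-invariance, the order is positive at all points of $a_-+\ft_{+,\RR}$ outside $\WW a$.

The leading term of $R\ch L$ at $a$ is $R_ae^\la$, which is therefore semi-invariant under $\WW_a$. So the right side of (\ref{formula}) is a mock theta function with centre $a_-$. By Lemma \ref{mock}, the difference of the two sides, if non-zero, has positive order on all of $a_-+\ft_{+,\RR}$. This contradicts Lemma \ref{vanish}.

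(b) Let $N=\sum f_a$ and suppose $f_a\ne0$. By Lemma \ref{mock}, $f_a/R_a=Q_af_ae^{-\rho_a}/E_a$ is the leading term of $N/R$, so it is entire. The zero set of $Q_af_a$ is invariant under translations by $T^\perp$, whereas a non-isotropic hyperplane is not. Hence $E_a$ has no zeros. Its exponents are symmetric about $0$, so it is constant.

Thus $f_a=R_a\sum c_\la e^\la$, where each $\la$ satisfies (\ref{tame}). These $\la$ are exponents of $N/R$, so they are integral by Lemma \ref{integral}. Now apply (a) to one point $a$ in each orbit.
\end{proof}

\section{Modification procedure}

A \emph{flat} is the common zero set $F\subset X$ of $d$ isotropic roots whose finite parts are linearly independent and pairwise orthogonal. If $d=0$, the only flat is $X$. The finite parts span a maximal isotropic subspace $T$, which projects isomorphically onto $\ft_-$ and onto a subspace $T_+\subset\ft_+$. The set $a(F)\subset\ft_\RR$ is called a \emph{real flat}. Because of the lattice $\Lambda$, the group $\WW$ has finitely many orbits on flats. Let $\Gamma_F$ be the multiset of real roots vanishing on $F$, modulo sign.

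\begin{lemma}\label{flats}
Any $d$ elements of $\Gamma_F$ are linearly independent. Either $|\Gamma_F|+o=d$, or $\fg=psl(n|n)$ and $|\Gamma_F|+o=d+1$.
\end{lemma}
\begin{proof}
Let $x\in F$ lie over a general point $a$ of $a(F)$. Then Lemma \ref{levi} applies to $a$. The odd roots vanishing on $F$ correspond to the fixed vectors of $\varphi e^{2\pi ix}$ in the odd part of $\fl_a$. This operator permutes the $2p$ root lines (suitably chosen for $psl(2|2)$). An orbit containing two dual lines carries no fixed vector, because the form is skew on the odd part. Any other orbit carries at most one, whose weight is the average of the roots in the orbit. By Lemma \ref{levi}, these averages, taken modulo sign, are independent or satisfy a single relation involving all of them.
\end{proof}

Every flat is the image under $\cH$ of a \emph{linear} flat $\{z\in T^\perp\}$. We give definitions for linear flats and transport them by $\cH$. The result will not depend on choices. Put $\ft^!=\ft_+\cap T^\perp$, and let $X^!\subset X$ be given by $z\in\ft^!$. Each $x\in X$ is uniquely
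\[
x=x^!+v+n,\qquad x^!\in X^!,\quad v\in T,\quad n\in T_+,
\]
and $F$ is given by $n=0$.

A \emph{theta function} on $X^!$ is a sum $\sum c(\nu)e^{\ka\hat\nu}$, where $c$ is a periodic function on a lattice in $\ft^!_\QQ$. We recall some facts from \cite[Chapter 13]{K}. Theta functions are exactly the holomorphic harmonic functions of degree $\ka$ that are invariant under $x\mapsto x+u$ and $t_u$ for $u$ in some lattice. For a fixed lattice they form a finite-dimensional space. Their norm is bounded for $\tau$ in a compact set. The space of all theta functions is stable under $SL_2(\ZZ)$ in weight $\frac12\dim\ft^!$.

For $j\ge d$, let $\cP_j(F)$ be the span of the functions
\[
\theta(x^!)\Big/\prod_{\ga\in I}\ga(x),\qquad I\subset\Gamma_F,\quad|I|=j,\quad\theta\text{ a theta function}.
\]
Let $\cS_j$ be the space of families $p=(p_F)$, with $p_F\in\cP_j(F)$ and $p_{wF}=\ve(w)\,wp_F$ for $w\in\WW$. It is finite-dimensional. It vanishes for $j>d+1$, and for $j>d$ if $\fg\neq psl(n|n)$. We put $\cS_j=0$ for $j<d$.

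Let $L$ be integrable and $N=R\ch L$. At a general point of $F$ in the domain of convergence, $N\prod_{\Gamma_F}\ga$ is holomorphic. So $N(x^!+v+n)$ expands in homogeneous rational functions of $n$. Let $p^j_F$ be the component of degree $-j$.

\begin{proposition}\label{symbol}
For $j\ge d$ one has $p^j=(p_F^j)\in\cS_j$.
\end{proposition}

We call $p^d+p^{d+1}$ the \emph{symbol} of $L$.

\begin{proof}
Let $a$ be a general point of $a(F)$ in the domain of convergence. Then $Q_aN$ is a series convergent near $a$. Group its terms according to the cosets of $T$ in $\hat\ft$. This writes $N$ as a sum of harmonic functions $e^\nu f$, where $f$ is a quotient by $Q_a$ of an exponential polynomial with exponents in $T$. Since $T$ is isotropic, harmonicity says that $f$ is an eigenfunction of the derivative in the direction $\nu$. So $f$ has no pole along $\ga=0$ unless $(\nu|\hat\ga)=0$.

If $\nu\not\perp T$, Lemma \ref{flats} shows that $f$ has fewer than $d$ poles through $F$. Such terms do not contribute to $p_F^j$. If $\nu\perp T$, then $|\nu|^2=0$, and $e^\nu f$ is a harmonic function of $x^!$ times a function of $n$. Hence $p_F^j=\sum_I\theta_I(x^!)/\prod_I\ga$, where the $\theta_I$ are harmonic and independent of $v$, and the $1/\prod_I\ga$ may be taken linearly independent.

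The $\theta_I$ are combinations of Taylor coefficients of $N\prod_{\Gamma_F}\ga$. So they are meromorphic on the part of $F$ in the domain of convergence, with poles only along isotropic roots $\ga'$. By $T$-invariance such a $\ga'$ is orthogonal to $T$. Then $\bar\ga'\in T$, and $\ga'$ is either zero on $F$ or has no zeros on $F$. Thus the $\theta_I$ are holomorphic on $X^!$. They are invariant under a sublattice of $\Lambda\cap\ft^!$, so they are theta functions. Equivariance follows from Lemma \ref{conv}.
\end{proof}

For $b\in\ft_{-,\RR}$, let $\iota_F(b)$ be the real linear combination of the roots in $\Gamma_F$ whose $\ft_-$-component is $b$. Introduce the Gaussian probability measure
\[
d\mu_x(b)=(2\ka y)^{d/2}\exp\big(2\pi\ka y\,|b-a(x)_-|^2\big)\,db
\]
on the negative definite space $\ft_{-,\RR}$, and put
\begin{equation}\label{G}
G_F(x)=\int e^{\ka\iota_F(b)}(x)\,d\mu_x(b)=\exp\Big(-\frac{2\pi i\ka}y(\Im v|n)-\frac{\pi\ka}{2y}(n|n)\Big).
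\end{equation}
For $p\in\cS_j$ define the Poincar\'e series, summed over all flats,
\[
\widetilde N(p)=\sum_Fp_F\,G_F .
\]
The \emph{modified supercharacter} of an integrable module $L$ with symbol $p$ is
\begin{equation}\label{def}
\tch L=\widetilde N(p)/R .
\end{equation}

\begin{proposition}\label{poincare}
The series $\widetilde N(p)$ converges locally uniformly off the isotropic root hyperplanes, and $\widetilde N$ is injective on $\cS_d\oplus\cS_{d+1}$. For $g\in SL_2(\ZZ)$,
\[
\widetilde N\big(\cS_j(\sigma,\varphi)\big)\Big|_{j-d+\frac12\dim\ft}\,g=\widetilde N\big(\cS_j((\sigma,\varphi)g)\big).
\]
\end{proposition}
\begin{proof}
By (\ref{G}), $\|\theta G_F\|(x)=\|\theta\|(x^!)\exp\big(-\frac{\pi\ka}{2y}(|\Re n|^2+|\Im n|^2)\big)$. This gives convergence.

For fixed $x^!$ and $v$, every $G_{F'}$ is holomorphic in $n$. The terms with $F'\ne F$ have fewer than $d$ poles through $F$. So the components of degree $\le-d$ of $\widetilde N(p)$ along $F$ are those of $p_FG_F$. They determine $p_F^{d+1}$ and then $p_F^d$.

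Since $SL_2(\ZZ)$ normalizes $\cH$, it suffices to transform a term with $F$ linear. Put $J=C\tau+D$ and $Y=2(v|n)+(n|n)$. Under $g$, the vectors $v$ and $n$ are divided by $J$, and $(gx)^!=g(x^!)-(CY/2J)\delta$. From $\bar J=J-2iCy$ and (\ref{G}) we get $G_F(gx)=e^{\pi i\ka CY/J}G_F(x)$. Hence
\[
\frac{\theta\,G_F}{\prod_I\ga}(gx)=J^{\,j}\;\frac{\theta(g(x^!))\,G_F(x)}{\prod_I\ga(x)} .
\]
Now use the modularity of theta functions and $\dim\ft^!=\dim\ft-2d$. The new family is equivariant for $g^{-1}\WW g$, with the correct character by Lemma \ref{den}(b).
\end{proof}

Call $b$ \emph{irrational} if it lies on no rational affine hyperplane of $\ft_{-,\RR}$. Almost all $b$ are irrational.

\begin{proposition}\label{poisson}
Let $p\in\cS_j$. For irrational $b$ there is a mock theta function $N^b$ with centre $b$ such that
\[
\widetilde N(p)(x)=\int N^b(x)\,d\mu_x(b).
\]
Along each flat $F$, the components of degree $\le-d$ of $N^b$ are those of $p_F\,e^{\ka\iota_F(b)}$.
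\end{proposition}
\begin{proof}
Fix a real flat $\mathsf F$. Let $\omega(b)$ be a smooth function which, with all its derivatives, decays faster than any exponential. We compute
\[
S_\omega=\sum_{a(F)=\mathsf F}p_F\int e^{\ka\iota_F(b)}\omega(b)\,db .
\]
The flats over $\mathsf F$ form finitely many orbits under real translations by a lattice $\Lambda'\subset\Lambda\cap T_+$ of full rank. We may take $\Lambda'$ so small that these translations acquire no phase when a representative of each orbit is made linear. So consider a linear $F$ and a summand $\theta/\prod_I\ga$ of $p_F$.

Let $\Lambda'^*\subset T_\RR$ be the dual lattice. Let $B_I$ be the box spline, that is, the density of $\sum_Iu_\ga\bar\ga$ for $u$ uniform in $[0,1]^I$, with $\Lambda'^*$ normalized to have covolume $1$. As $I$ spans $T$, this function is bounded, and continuous off finitely many rational hyperplanes. The identity $\frac1{2\pi i\ga}=\frac1{1-e^{-\ga}}\int_0^1e^{-u\ga}du$ and Poisson summation over $\Lambda'$ show that the orbit contributes to $S_\omega$ the integral against $\omega$ of
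\begin{equation}\label{terms}
(2\pi i)^j\,\theta\sum_{\xi\in\Lambda'^*}B_I\big(\ka\iota_F(b)-\xi\big)\frac{e^\xi}{\prod_I(1-e^{-\ga})} .
\end{equation}
Thus $S_\omega=\int f^b_{\mathsf F}\,\omega(b)\,db$, where $f^b_{\mathsf F}$ is continuous at irrational $b$. As $\omega$ is arbitrary, $f^b_{\mathsf F}$ is independent of the choices, and $wf^b_{\mathsf F}=\ve(w)f^b_{w\mathsf F}$. For the same reason, its components of degree $\le-d$ along a flat $F$ over $\mathsf F$ are those of $p_Fe^{\ka\iota_F(b)}$. Along other flats it has none.

Write $\theta=\sum c(\nu)e^{\ka\hat\nu}$ and put $a=\nu+\iota_F(b)$. Since $b$ is irrational, every root vanishing at $a$ is orthogonal to $T$. So $a$ is special. The corresponding exponents in (\ref{terms}) are $\ka\hat\nu+\xi=\ka\hat a-\sum_Iu_\ga\hat\ga$ with $0<u_\ga<1$. Over the common denominator $Q_a$ they lie in $\ka\hat a+\cZ_a$, because $I$ spans $T$. Hence $N^b=\sum_{\mathsf F}f_{\mathsf F}^b$ is a mock theta function with centre $b$.

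Finally, take $\omega\,db=d\mu_x$ and sum over $\mathsf F$. The bound (\ref{bound}) holds uniformly in $b$, and gives $|N^b(x)|\le c\exp(-\pi\ka y|b-a(x)_-|^2)$ termwise after summation. This is integrable against $\mu_x$, so the sum and the integral may be interchanged.
\end{proof}

\section{Modular invariance of modified supercharacters}

Let $\widetilde C(\sigma,\varphi)$ be the span of the functions (\ref{def}) for all $\varphi$-stable irreducible integrable highest weight $\hat\fg$-modules of level $k$. For $\ell=0,1$ put $\widetilde C_\ell(\sigma,\varphi)=R^{-1}\widetilde N(\cS_{d+\ell-o})$.

\begin{theorem}\label{main}
Let $\fg$ be a basic Lie superalgebra, let $(\sigma,\varphi)$ be any commuting pair as above, and let $k+h^\vee>0$.
\begin{enumerate}
\item[(a)] The space $\widetilde C(\sigma,\varphi)$ equals $\widetilde C_0(\sigma,\varphi)\oplus\widetilde C_1(\sigma,\varphi)$ and is finite-dimensional. The second summand is zero unless $\fg=psl(n|n)$. For any irrational $b$, the modules of the tame pairs with centre $b$ already span the space.
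\item[(b)] For $g\in SL_2(\ZZ)$ and $\ell=0,1$,
\[
\widetilde C_\ell(\sigma,\varphi)\big|_\ell\,g=\widetilde C_\ell\big((\sigma,\varphi)g\big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $p\in\cS_j$. By Proposition \ref{poisson} and Theorem \ref{KWformula}, $N^b/R$ is a finite combination of supercharacters of integrable modules attached to tame pairs with centre $b$. Its symbol is $p$ modulo $\cS_{j-1}$. So the symbols of these modules span $\cS_d\oplus\cS_{d+1}$. Together with Lemma \ref{flats} and Propositions \ref{symbol} and \ref{poincare}, this proves (a). Part (b) follows from Proposition \ref{poincare} and Lemma \ref{den}(b), since the quotient has weight $j-d+o$.
\end{proof}

If $d=0$, then $G_F=1$ and $\tch L=\ch L$, so the theorem concerns unmodified supercharacters. If there are no flats, the spaces are zero.

\begin{theorem}\label{average}
Let $\fg\ne psl(n|n)$. For irrational $b$, the modified supercharacters of the tame pairs with centre $b$, taken modulo $\WW$, form a basis of $\widetilde C(\sigma,\varphi)$. If $L=L_a(\la)$ comes from a tame pair, then
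\[
\tch L(x)=\int\ch L^b(x)\,d\mu_x(b),
\]
where each $L^b$ is an irreducible integrable module, with suitable parity and action of $\varphi$, and $L^b=L$ for $b$ near $a_-$.
\end{theorem}
\begin{proof}
Let $a$ be special. Group the factors of $Q_a$ according to the orbits in the proof of Lemma \ref{flats}. This gives $Q_a=c\prod_{i=1}^d(e^{\beta^i/2}-e^{-\beta^i/2})$, where the $\beta^i$ are affine functions with independent linear parts $\hat\beta^i$. Thus $\cZ_a$ is the open cube $\sum(-\frac12,\frac12)\hat\beta^i$. The flats over the real flat through $a$ are the components of the set where all $e^{\beta^i}=1$.

Suppose that a mock theta function $\sum f_a$ has zero symbol. Distinct points $a$ on one real flat give distinct exponents on a flat over it. So each $Q_af_a$ vanishes on the set just described. Its exponents are distinct modulo $\sum\ZZ\hat\beta^i$, hence $f_a=0$. With Theorem \ref{main}(a) this proves the first claim. It also shows that $N^b$ is the only mock theta function with centre $b$ and the given symbol.

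Now let $(a,\la)$ be tame. Let $a'$ be the point of $a+T_\RR$ with $a'_-=b$. It is special, with the same vanishing roots and stabilizer as $a$. There are unique integers $m_i$ with $\la+\rho_a+\sum m_i\hat\beta^i\in\ka\hat a'+\cZ_{a'}$. Put $f_{a'}=R_ae^\la\prod e^{m_i\beta^i}$. Its $\WW$-translates define a mock theta function with centre $b$ and the same symbol as (\ref{formula}). So this function is $N^b$. By Theorem \ref{KWformula}, it is a root of unity times the numerator of a single module $L_{a'}(\la')$. It remains to apply Proposition \ref{poisson}.
\end{proof}

We now identify the action when $h^\vee>0$. Suppose that there is a flat $F$. Multiplying $\sigma$ and $\varphi$ by elements of $\exp\ad\ft_+$ transports everything by an element of $\cH$, so we may assume that $F$ is linear. Let $\xi\in\fg^{\sigma,\varphi}$ be the sum of non-zero root vectors for the roots in $\Gamma_F$. Then $[\xi,\xi]=0$, and we put
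\[
\fg^!=\ker\ad\xi/\operatorname{im}\ad\xi .
\]
By \cite{DS}, this reduction takes $sl(m|n)$ to $sl(m-p|n-p)$ and $osp(M|N)$ to $osp(M-2p|N-2p)$ for some $p$. For $\xi\neq0$ it takes $F(4)$ to $sl(3)$ and $G(3)$ to $sl(2)$. It preserves $h^\vee$. For $\sigma=\varphi=1$ it is the subalgebra $\fg^!$ of \cite{KW3}.

The pair $(\sigma,\varphi)$ acts on $\fg^!$, and its Cartan subalgebra is $T^\perp/T\cong\ft^!$, which is positive definite. So the twisted supercharacters of $\fg^!$ need no modification. Let $C^!(\sigma,\varphi)$ be their span at level $k$. Theorem \ref{main} applies to it; the proof is unchanged for $\fg^!=so(4)$. For $\fg^!=0$ we put $C^!=\CC e^{2\pi ikt}$.

\begin{theorem}\label{reduction}
Let $h^\vee>0$ and let $F$ be a linear flat. Assume that $\hat\fg_+$ has a $\varphi$-stable integrable highest weight module of level $k$. Then restriction to $F$ gives isomorphisms
\[
\widetilde C\big((\sigma,\varphi)g\big)\longrightarrow C^!\big((\sigma,\varphi)g\big),\qquad g\in SL_2(\ZZ),
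\]
which commute with the action of $SL_2(\ZZ)$. For $\varphi=1$, the basis of Theorem \ref{average} restricts to the basis of irreducible supercharacters of $\hat\fg^!$.
\end{theorem}

The assumption only excludes cases in which $\hat\fg$ has no $\varphi$-stable integrable modules. For $\varphi=1$ it holds whenever all $k_\fs$ are non-negative integers.

\begin{proof}
First, $\WW$ is transitive on flats. To see this, apply Theorem \ref{main} at level $k=0$, which is allowed since $h^\vee>0$. An irreducible integrable module of level $0$ is trivial on the loop algebra of $\fg_+$, hence on the ideal this generates, so it is one-dimensional. Thus at level $0$ the space $\cS_d$ is spanned by the symbol of the trivial module. This symbol is non-zero on every flat, and its restriction to one orbit also lies in $\cS_d$. So there is only one orbit.

Next we compare root data. The space $T$ lies in $[\xi,\fg]$, so $\fg^!$ is the homology of the centralizer of $T$. A root orthogonal to $T$ with $\bar\al\notin T$ has positive norm. It is proportional to an even root, so $\bar\al\in\ft^!$. Since $\xi$ shifts weights by non-zero elements of $T$, all these roots survive in the homology. Hence the real roots of $\fg^!$ are the real roots of $\fg$ with $\bar\al\in\ft^!$. The same argument for $\hat\fh$ shows that the real $\hat\fh$-roots of $\hat\fg^!_+$ are roots of $\hat\fg_+$. So an integral weight of level $k$ restricts to an integral weight, and (\ref{level}) holds for $\fg^!$.

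The spaces $\fg$ and $\fg^!$ have the same supercharacter for the group generated by $\sigma$, $\varphi$ and $\exp T^\perp$. By (\ref{norm}), the restriction of $R\prod_{\Gamma_F}\ga$ to $F$ is therefore a constant multiple of the denominator $R^!$ of $\fg^!$. (Here $R^!=e^{2\pi ih^\vee t}$ if $\fg^!=0$.) It follows that $\tch L$ and $\ch L$ have the same restriction to $F$, and that it is a function of $x^!$. By transitivity and Theorem \ref{main}, restriction identifies $\widetilde C(\sigma,\varphi)$ with the space of quotients $\theta/R^!$ invariant under the stabilizer $\WW_F$. Likewise $C^!(\sigma,\varphi)$ is the space of those invariant under the group $\WW^!\subset\WW_F$ of $\fg^!$.

We show that these two conditions agree. An element of $\WW$ acting trivially on $(\tau,z)$ multiplies all functions of degree $k$ by a scalar. This scalar is $1$, because the twisted character of the given $\hat\fg_+$-module is non-zero and $\WW$-invariant. So it suffices to compare the actions on $(\tau,z)$.

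The finite parts of the real roots of $\fg_+$ form a root system with Weyl group $W$. Those in $\ft^!$ span $\ft^!$, because $\fg^!_+$ is semisimple. Choose a base $\al_1,\dots,\al_l$, part of which spans $\ft^!$, and move the origin to a common point of mirrors parallel to the $\al_i$. Let $\Omega_i\subset\QQ\tau+\QQ$ be generated by the $\omega$ such that $(\al_i|z)=\omega$ is a mirror. Then $\WW$ contains the translations by $\Omega_i\al_i^\vee$. These permute the mirrors, so $(\al_j|\al_i^\vee)\Omega_i\subset\Omega_j$. Hence $\bigoplus\Omega_i\al_i^\vee$ is $W$-stable, and $\WW$ acts as $W\ltimes\bigoplus\Omega_i\al_i^\vee$.

An element of $\WW_F$ acts trivially on $\ft_-$, so it fixes every root in $\Gamma_F$. Its linear part thus fixes $T_+$ pointwise, and its translation part lies in $\ft^!$. Both are then generated by reflections in roots lying in $\ft^!$, as required.

The flat $F$ is stable under $SL_2(\ZZ)$, and $x\mapsto x^!$ is equivariant on it. So restriction commutes with $SL_2(\ZZ)$, and the claim for the other pairs follows from Theorem \ref{main}(b).

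Finally let $\varphi=1$. A tame pair can be moved by $\WW$ so that $a\in a(F)$. The action of $\WW$ on $\ft_\RR$ comes from the reflections in roots without constant term, and a product of these that preserves $a(F)$ also preserves $F$. So the points of $\WW a$ on $a(F)$ form one $\WW_F$-orbit. By (\ref{formula}) and Theorem \ref{KWformula} for $\fg^!$, the restriction of $\ch L_a(\la)$ is then a single irreducible supercharacter.
\end{proof}

For $\sigma=\varphi=1$, the transformation matrices in this basis are therefore the Kac--Peterson matrices of $\hat\fg^!$, as in \cite[Theorem 5.3]{KW3}.

\section{Twisted superalgebras and the remaining cases}

Throughout this section all $k_\fs$ are positive integers. In \S\S5.2--5.4 we take $\sigma=\varphi=1$. Then $\WW$ acts on $(\tau,z)$ as $W_+\ltimes(Q^\vee\tau+Q^\vee)$, where $W_+$ and $Q^\vee$ are the Weyl group and the coroot lattice of $\fg_+$. Its elements that fix $(\tau,z)$ act trivially on functions of degree $k$.

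\subsection{Case $h^\vee>0$, $\sigma$ outer}
Let $\varphi=1$. In its component, $\sigma$ can be chosen with ortho-symplectic fixed subalgebra. The roots $\epsilon_i-\delta_i$, $i\le d$, then define a linear flat, and $\fg^!$ is as follows.
\[
\begin{array}{l|l|l}
\hline
\fg&d&\fg^!\\\hline
sl(M|N),\ M>N,\ N\text{ even}&N/2&sl(M-N)\\
sl(M|N),\ M>N,\ N\text{ odd}&(N-1)/2&sl(M-N+1|1)\\
osp(2m|2n),\ m>n+1&n&so(2m-2n)\\
osp(2m|2n),\ m\le n&m-1&osp(2|2n-2m+2)\\\hline
\end{array}
\]
Let $r$ be the order of $\sigma$. The span of the modified supercharacters of $\hat\fg$ is invariant under the matrices with $A\equiv1$ and $B\equiv0\pmod r$. The transformation $\tau\mapsto-1/\tau$ takes it to the span of the modified $\sigma$-twining supercharacters of the untwisted affinization. In both cases the matrices are those of $\fg^!$.

\subsection{Case $\fg=osp(2n+2|2n)$ or $D(2,1;a)$}
Here $\fg_+=so(2n+2)$ or $sl(2)\oplus sl(2)$. The group $W_+$ is simply transitive on the subspaces $T$ in the second case, and transitive with trivial stabilizers in the first. The lattice $Q^\vee$ maps onto $\ZZ^{\Gamma_F}$, with kernel $\ZZ\ga$. Here $\ga=2\epsilon_{n+1}$ in the first case, and $\ga$ is the difference of the two coroots in the second. So there is one orbit of flats. By (\ref{norm}), $R\prod_{\Gamma_F}\ga'$ restricts to a multiple of $\eta$.

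Put $m=k|\ga|^2/2$. This is $2k_\fs$ in the first case (with $m=2k_\fs$ for either ideal if $n=1$), and the sum of the two levels in the second. By Theorem \ref{main}, restriction identifies $\widetilde C(1,1)$ with the span of the $2m$ functions $\Theta_{j,m}/\eta$, where the $\Theta_{j,m}$ are the theta functions of the lattice $\ZZ\ga$. The $S$-matrix is $(2m)^{-1/2}e^{-\pi ijj'/m}$. These are the matrices obtained in \cite[\S\S6.2, 6.3]{KW3} from conjectural character formulas.

\subsection{Case $\fg=psl(n|n)$}
Here $d=n-1$ and $\ft^!=0$. The group $\WW$ acts on flats with one orbit, and the stabilizers fix $(\tau,z)$. On the standard flat, $\Gamma_F=\{\beta_1,\dots,\beta_n\}$ with $\sum\beta_i=0$, and $R\prod\beta_i$ restricts to a multiple of $\eta^{-2}$. Hence
\[
\dim\widetilde C_1(1,1)=1,\qquad\dim\widetilde C_0(1,1)=n-1 .
\]
By the proof of Proposition \ref{poincare}, for each $f\in\widetilde C_\ell(1,1)$ the function $f/\eta^2$ is fixed by $SL_2(\ZZ)$ in weight $\ell-1$.

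For a small general $a\in T_\RR$ one has $\rho_a\in\QQ\delta$, so the vacuum module comes from a tame pair. Its term $e^{k\Lambda_0}/\prod(e^{\beta_i/2}-e^{-\beta_i/2})$ in (\ref{formula}) has no component of degree $1-n$, by parity. Thus the modified vacuum supercharacter spans $\widetilde C_1(1,1)$ and transforms like $\eta^2$, for all $n\geq2$ and all $k$. The case $n=2$ was studied in \cite{KW1}.

\subsection{Case $\fg=osp(2n+1|2n)$, subprincipal modules}
Let $\fg_+=so(2n+1)$ and $|\epsilon_i|^2=1$, so that $h^\vee=-1$, and let $k>1$. A flat is given by equations $\delta_j=\pm\epsilon_{i(j)}+\omega_j$ with $\omega_j\in\ZZ\tau+\ZZ$. Its orbit is determined by $\sum\omega_j$ modulo $2\ZZ\tau+2\ZZ$. Since $\ft^!=0$ and the stabilizers fix $(\tau,z)$, the $SL_2(\ZZ)$-invariant space $\widetilde C(1,1)$ has dimension $4$ for all $n$. For $n=1$ this is the dimension found in \cite[Theorem 6.20]{KW3}.

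\end{document}
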